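\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\mre}{Re}

\begin{document}

\title[Composition Operators on Bohr--Bergman Spaces]{Composition Operators on Bohr--Bergman Spaces: A One-Variable Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let $\mathscr{D}_\alpha$ be the space of Dirichlet series $\sum_{n\geq1} a_n n^{-s}$ with $\sum_{n\geq1} |a_n|^2/[d(n)]^\alpha<\infty$. We give a short and self-contained proof of the theorem of Bailleul and Brevig which describes the composition operators on $\mathscr{D}_\alpha$ for $\alpha>0$. The mapping properties of the symbol are shown to be necessary by keeping finitely many primes and evaluating at a point. Both cases of sufficiency come from one elementary subordination inequality, and the embedding needed in characteristic $0$ comes from the pole of the zeta function. No measure on the polydisc, vertical limit function or asymptotic formula for divisor sums is used.
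\end{abstract}

\maketitle

% INTRODUCTION
\section{Introduction} \label{sec:intro}
Gordon and Hedenmalm \cite{GH} determined which symbols act by composition on $\mathscr{H}^2$, the space of Dirichlet series with square summable coefficients. Bailleul and Brevig \cite{BB} carried this description over to a scale of Bergman-type spaces. The purpose of this note is to prove their theorem from first principles, including the parts that are imported in \cite{BB} from other papers.

Write $s=\sigma+it$ and $\mathbb{C}_\theta=\{s\,:\,\sigma>\theta\}$. The relevant symbols are the following.

\begin{defn}
	A function $\Phi\colon\mathbb{C}_{1/2}\to\mathbb{C}_{1/2}$ belongs to the \emph{Gordon--Hedenmalm class} $\mathscr{G}$ if
	\begin{equation} \label{eq:form}
		\Phi(s)=c_0s+\varphi(s),\qquad \varphi(s)=\sum_{n=1}^\infty c_nn^{-s},
	\end{equation}
	where the \emph{characteristic} $c_0$ is a nonnegative integer, the series converges uniformly in $\mathbb{C}_\varepsilon$ for each $\varepsilon>0$, and

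	{\normalfont(a)} $\varphi(\mathbb{C}_0)\subset\mathbb{C}_{1/2}$ when $c_0=0$;

	{\normalfont(b)} $\mre\varphi\geq0$ in $\mathbb{C}_0$ when $c_0\geq1$.
\end{defn}

Condition (b) says that $\varphi(\mathbb{C}_0)\subset\mathbb{C}_0$ unless $\varphi$ is an imaginary constant. Only the constant $0$ is listed in \cite{BB}, but the others must be admitted as well, since vertical translations are unitary on the spaces below.

For $\alpha\in\mathbb{R}$, the Hilbert space $\mathscr{D}_\alpha$ consists of the series $f(s)=\sum_{n\geq1}a_nn^{-s}$ with
\[\|f\|_{\mathscr{D}_\alpha}^2=\sum_{n=1}^\infty\frac{|a_n|^2}{[d(n)]^\alpha}<\infty,\]
where $d(n)$ counts the divisors of $n$. Put $\mathscr{C}_\Phi f=f\circ\Phi$. The result to be proved is \cite[Thm.~1]{BB}.

\begin{thm} \label{thm:main}
	Let $\alpha>0$ and let $\Phi\colon\mathbb{C}_{1/2}\to\mathbb{C}_{1/2}$ be any function.

	{\normalfont(i)} If $\mathscr{C}_\Phi$ maps $\mathscr{D}_\alpha$ into $\mathscr{D}_\beta$ for some real $\beta$, then $\Phi\in\mathscr{G}$.

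	{\normalfont(ii)} If $\Phi\in\mathscr{G}$ and $c_0=0$, then $\mathscr{C}_\Phi\colon\mathscr{D}_\alpha\to\mathscr{D}_{2^\alpha-1}$ is bounded.

	{\normalfont(iii)} If $\Phi\in\mathscr{G}$ and $c_0\geq1$, then $\mathscr{C}_\Phi$ is a contraction on $\mathscr{D}_\alpha$.
\end{thm}

The proof in \cite{BB} has three main components, and each is replaced here. First, the necessity of (a) and (b) is obtained there as in \cite{GH}, from the almost sure continuation of vertical limit functions and a series with prescribed natural boundaries. We instead discard the large primes. Point evaluations are then bounded throughout $\mathbb{C}_0$, and (a) and (b) reduce to the divergence of $\sum n^{-1}$ and of $\sum 1$.

Second, sufficiency is obtained in \cite{BB} by twisting the symbol with points of the infinite polydisc and averaging, in a different way for each of (ii) and (iii). We deduce both from a single inequality for sums $\sum a_ku_k$, taking for $u_k$ either $k^{-\Phi}$ or the powers of a M\"obius image of $\Phi$.

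Third, (ii) requires an embedding of $\mathscr{D}_\alpha$ into a Bergman space. This cannot be avoided: Bayart and Brevig \cite{BaB} showed that the embedding is equivalent to (ii), and that the exponent $2^\alpha-1$ is sharp. In \cite{BB} it is taken from work of Olsen \cite{O}, which combines Fourier analysis with the Ramanujan--Wilson formula for $\sum_{n\leq x}[d(n)]^\alpha$. We obtain it from an Euler product and Schur's test.

\begin{rem}
	Several ingredients are borrowed. The recursion in Lemma~\ref{lem:sub} is Littlewood's, in the form given by Shapiro \cite[Ch.~1]{S}. Bailleul and Devinck \cite{BD} used Shapiro's idea for a short proof of contractivity on $\mathscr{H}^2$ when $c_0\geq1$, and theirs is the closest earlier simplification known to us. The truncation that introduces the weights is Rogosinski's \cite{R}, with the degree replaced by $d(n)$; compare the use of Kacnel'son's theorem in \cite{LLQR}. In Lemma~\ref{lem:embed}, the factorization is Wilson's \cite{W} and the Schur test is the familiar one for Bergman kernels \cite{FR}. The comparison of the bases $2$ and $3$ in Lemma~\ref{lem:twothree} and the derivation of \eqref{eq:form} follow \cite{GH}, and the automatic analyticity of symbols is noted in \cite{BCGMS}. Restriction to finitely many primes is Bohr's device, used together with normal families in \cite{HLS}. That uniform convergence follows from the mapping properties was observed by Queff\'elec and Seip \cite{QS}. All of these steps are proved below.
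\end{rem}

Two sections follow:
\begin{itemize}
	\item Section~\ref{sec:prelim} recalls some standard facts and proves four lemmas.
	\item Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from them.
\end{itemize}

Throughout, $X\ll Y$ means $X\leq CY$ with $C$ depending at most on $\alpha$ and on the point $c$ of Lemma~\ref{lem:embed}, and $X\asymp Y$ means $X\ll Y\ll X$.

% PRELIMINARIES
\section{Preliminaries} \label{sec:prelim}
\subsection{} A Dirichlet series that converges somewhere converges absolutely in a half-plane. Absolutely convergent series may be multiplied and substituted into power series in the usual way. Set $\zeta_\alpha(s)=\sum_{n\geq1}[d(n)]^\alpha n^{-s}$ for $\sigma>1$. By the Cauchy--Schwarz inequality, each $f\in\mathscr{D}_\alpha$ converges absolutely in $\mathbb{C}_{1/2}$, with
\begin{equation} \label{eq:point}
	|f(s)|^2\leq\zeta_\alpha(2\sigma)\|f\|_{\mathscr{D}_\alpha}^2.
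\end{equation}
Apart from textbook analysis, we quote only the following classical result \cite{B}.

\begin{thm*}[Bohr]
	If a Dirichlet series converges in some half-plane, and its sum continues analytically to $\mathbb{C}_0$ and is bounded in every $\mathbb{C}_\varepsilon$ with $\varepsilon>0$, then the series converges uniformly in every such $\mathbb{C}_\varepsilon$.
\end{thm*}

For $\sigma>0$, write
\[M_\sigma g=\lim_{T\to\infty}\frac{1}{2T}\int_{-T}^Tg(\sigma+it)\,dt.\]
If $g(s)=\sum_{n\geq1} b_nn^{-s}$ continues to a bounded analytic function in $\mathbb{C}_0$, then Bohr's theorem allows termwise integration and gives $M_\sigma|g|^2=\sum_{n\geq1}|b_n|^2n^{-2\sigma}$.

If $H$ is bounded and analytic in $\mathbb{C}_0$, and tends to $0$ uniformly as $\sigma\to\infty$, then $M_\sigma H=0$. Indeed, by Cauchy's theorem its averages over $|t|\leq T$ on the lines with real parts $\sigma$ and $A>\sigma$ differ by $\mathcal{O}(A/T)$. Let $T\to\infty$ and then $A\to\infty$.

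\subsection{} The first lemma will serve for both (ii) and (iii).

\begin{lem} \label{lem:sub}
	Let $u_1,u_2,\ldots$ be somewhere convergent Dirichlet series that continue analytically to $\mathbb{C}_0$, and let $\delta_k\geq1$. Assume that

	{\normalfont(1)} $u_1=1$ and $u_{k+1}=v_ku_k$, where $v_k$ is analytic in $\mathbb{C}_0$, $|v_k|\leq1$, and $v_k\to0$ uniformly as $\sigma\to\infty$;

	{\normalfont(2)} $u_k$ contains only terms $n^{-s}$ with $d(n)\geq\delta_k$.

	\noindent Then, for every $\beta>0$,
	\[\Big\|\sum_{k=1}^\infty a_ku_k\Big\|_{\mathscr{D}_\beta}^2\leq\sum_{k=1}^\infty\frac{|a_k|^2}{\delta_k^\beta}.\]
	When the right hand side is finite, the series on the left converges in $\mathscr{D}_\beta$, and hence pointwise in $\mathbb{C}_{1/2}$.
\end{lem}

\begin{proof}
	By Cauchy's criterion it is enough to treat a finite sum
	\[g=\sum_{k=1}^Na_ku_k=\sum_{n=1}^\infty b_nn^{-s}.\]
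	Put $h_{N+1}=0$ and $h_k=a_k+v_kh_{k+1}$, so that $g=h_1$. Adding the inequalities
	\[|h_k|^2\leq|a_k|^2+2\mre\left(\overline{a_k}v_kh_{k+1}\right)+|h_{k+1}|^2\]
	gives $|g|^2\leq\sum_k|a_k|^2+2\mre H$, where $H=\sum_k\overline{a_k}v_kh_{k+1}$. By (1) we have $M_\sigma H=0$. Taking means and letting $\sigma\to0^+$, we get
	\begin{equation} \label{eq:unweighted}
		\sum_{n=1}^\infty|b_n|^2\leq\sum_{k=1}^N|a_k|^2.
	\end{equation}
	Now fix $x\geq1$ and replace $a_k$ by $0$ whenever $\delta_k>x$. By (2), this does not change the coefficients $b_n$ with $d(n)\leq x$. Applying \eqref{eq:unweighted} to the new sum yields
	\[\sum_{d(n)\leq x}|b_n|^2\leq\sum_{\delta_k\leq x}|a_k|^2.\]
	Integrate against $\beta x^{-\beta-1}\,dx$ over $[1,\infty)$.
\end{proof}

\subsection{} Next comes the embedding. For $c\in\mathbb{C}_{1/2}$, the function
\[\tau(s)=\frac{s-c}{s+\overline{c}-1}\]
maps $\mathbb{C}_{1/2}$ conformally onto the unit disc $\mathbb{D}$.

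\begin{lem} \label{lem:embed}
	Let $\alpha>0$ and $\beta=2^\alpha-1$. For $f\in\mathscr{D}_\alpha$, write $f\circ\tau^{-1}(z)=\sum_{k\geq1}A_kz^{k-1}$. Then
	\[\sum_{k=1}^\infty\frac{|A_k|^2}{k^\beta}\ll\|f\|_{\mathscr{D}_\alpha}^2.\]
\end{lem}

\begin{proof}
	We have $(1-z)^{2^\alpha}\sum_{k\geq0}(k+1)^\alpha z^k=1+\mathcal{O}(|z|^2)$ for $|z|\leq1/2$. Setting $z=p^{-s}$ and multiplying over the primes, we find from the pole of $\zeta$ that
	\begin{equation} \label{eq:kernel}
		|\zeta_\alpha(s)|\ll|\zeta(s)|^{2^\alpha}\ll|s-1|^{-\beta-1},\qquad 1<\sigma<2,\quad |t|<1.
	\end{equation}

	Let $d\mu(s)=(\sigma-1/2)^{\beta-1}\,d\sigma dt$ and $Q=\{s\,:\,1/2<\sigma<1,\ 0<t<1\}$. Fix a compact set $K\subset Q$ and put
	\[I=\int_K|f|^2\,d\mu=\sum_{n=1}^\infty a_n\int_Kn^{-s}\overline{f(s)}\,d\mu(s).\]
	The Cauchy--Schwarz inequality gives
	\[I^2\leq\|f\|_{\mathscr{D}_\alpha}^2\int_K\int_K\zeta_\alpha(s+\overline{w})\overline{f(s)}f(w)\,d\mu(s)d\mu(w).\]
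	With $x=\mre s-1/2$ and $y=\mre w-1/2$, we use
	\[2|f(s)f(w)|\leq|f(s)|^2(x/y)^{\beta/2}+|f(w)|^2(y/x)^{\beta/2}.\]
	By symmetry and \eqref{eq:kernel}, the double integral is at most a constant times
	\[I\cdot\sup_{x>0}\int_0^\infty\int_{\mathbb{R}}\frac{(x/y)^{\beta/2}\,y^{\beta-1}}{|x+y+iu|^{\beta+1}}\,dudy
	\ll I\int_0^\infty\frac{r^{\beta/2-1}}{(1+r)^\beta}\,dr\ll I,\]
	where we integrated in $u$ and put $y=rx$. Thus $I\ll\|f\|_{\mathscr{D}_\alpha}^2$, uniformly in $K$. Since vertical translations preserve the norm,
	\begin{equation} \label{eq:local}
		\int_{Q+ij}|f|^2\,d\mu\ll\|f\|_{\mathscr{D}_\alpha}^2,\qquad j\in\mathbb{Z}.
	\end{equation}

	Let $m$ be area measure. The monomials are orthogonal for the finite measure $(1-|z|^2)^{\beta-1}\,dm(z)$ on $\mathbb{D}$, and $z^{k-1}$ has squared norm $\pi B(k,\beta)\asymp k^{-\beta}$. The substitution $z=\tau(s)$ therefore gives
	\[\sum_{k=1}^\infty\frac{|A_k|^2}{k^\beta}\asymp\int_{\mathbb{D}}|f\circ\tau^{-1}(z)|^2(1-|z|^2)^{\beta-1}\,dm(z)\asymp\int_{\mathbb{C}_{1/2}}\frac{|f(s)|^2\,d\mu(s)}{|s+\overline{c}-1|^{2\beta+2}}.\]
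	In the last integral the measure is finite, so the region $\sigma\geq1$ is controlled by \eqref{eq:point}. On $Q+ij$ we have $|s+\overline{c}-1|\gg1+|j|$, and summing \eqref{eq:local} over $j$ controls the rest.
\end{proof}

\subsection{} For the necessity we need two facts about analytic functions in a half-plane.

\begin{lem} \label{lem:twothree}
	Let $\Psi$ be analytic in $\mathbb{C}_A$ for some $A>0$. If $2^{-\Psi}$ and $3^{-\Psi}$ continue analytically to $\mathbb{C}_0$, then so does $\Psi$.
\end{lem}

\begin{proof}
	Call the continuations $g_2$ and $g_3$. The meromorphic functions $g_2'/(g_2\log2)$ and $g_3'/(g_3\log3)$ both equal $-\Psi'$ in $\mathbb{C}_A$, so they coincide in $\mathbb{C}_0$. At a pole, the residue would be $j/\log2=k/\log3$ with positive integers $j$ and $k$, which is impossible. Hence $\Psi'$ continues analytically to $\mathbb{C}_0$, and so does $\Psi$.
\end{proof}

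\begin{lem} \label{lem:pick}
	Let $\psi$ be analytic in $\mathbb{C}_0$, with $|\psi|\leq M$ for $\sigma\geq A>0$. If $c_0\geq0$ and $\mre(c_0s+\psi(s))\geq0$ in $\mathbb{C}_0$, then
	\[\mre\psi(s)\geq0\qquad\text{and}\qquad|\psi(s)|\leq M\max(1,A/\sigma),\qquad s\in\mathbb{C}_0.\]
\end{lem}

\begin{proof}
	If $h$ is analytic with $\mre h\geq0$ in $\mathbb{C}_0$, then $\sigma|h'(s)|\leq\mre h(s)$ by the Schwarz--Pick lemma. Differentiating in $\sigma$, we see that $\sigma^{-1}\mre h(\sigma+it)$ is nonincreasing and $\sigma^2|h(\sigma+it)|^2$ is nondecreasing. For $h=c_0s+\psi$ the first quantity tends to $c_0$, so $\mre\psi\geq0$. Now take $h=\psi$ in the second.
\end{proof}

% PROOF
\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}
\noindent We establish in turn the form \eqref{eq:form}, the necessity of the convergence and mapping properties, and their sufficiency. In the first two steps we assume that $\mathscr{C}_\Phi$ maps $\mathscr{D}_\alpha$ into $\mathscr{D}_\beta$. It is then bounded, by \eqref{eq:point} and the closed graph theorem. Put $g_n=n^{-\Phi}\in\mathscr{D}_\beta$.

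\subsection{} We first note that $\Phi$ is analytic. Since $g_2$ has no zeros in $\mathbb{C}_{1/2}$, we may write $g_2=2^{-\Psi}$ with $\Psi$ analytic. Then $\Phi-\Psi=2\pi i\ell/\log2$ for an integer-valued function $\ell$. The analytic function $g_33^{\Psi}=\exp(-2\pi i\ell\log3/\log2)$ is unimodular, hence constant. As $\log3/\log2$ is irrational, $\ell$ is constant.

Fix $n\geq2$ and factor out the first nonzero term of $g_n$:
\[g_n(s)=b_mm^{-s}(1+h(s)),\qquad h(s)=\sum_{j>m}\frac{b_j}{b_m}\Big(\frac{j}{m}\Big)^{-s}.\]
For large $\sigma$, the moduli of the terms of $h$ have sum less than $1$. Expanding $\log(1+h)$ and using the continuity of $\Phi$, we obtain in some half-plane
\begin{equation} \label{eq:rational}
	\Phi(s)=\frac{\log m}{\log n}\,s+\sum_qc_qq^{-s}.
\end{equation}
The sum converges absolutely and runs over rationals $q\geq1$ whose denominators divide a power of $m$. It follows that $c_0:=\lim_{\sigma\to\infty}\Phi(\sigma)/\sigma=\log m/\log n$. In particular, $c_0\geq0$ and $n^{c_0}=m$ is an integer, for every $n$.

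Let $k=\lfloor c_0\rfloor+1$. The $k$th forward difference of $x^{c_0}$ at $n$ is an integer, and it equals $c_0(c_0-1)\cdots(c_0-k+1)\xi^{c_0-k}$ for some $\xi>n$. It tends to $0$, so it vanishes for large $n$. Hence $c_0$ is an integer.

Finally, put $\varphi=\Phi-c_0s$. The coefficients $c_q=M_\sigma(q^s\varphi)$ in \eqref{eq:rational}, with $\sigma$ large, do not depend on $n$. If $c_q\neq0$, the choices $n=2$ and $n=3$ show that the denominator of $q$ is a power of both $2$ and $3$, so $q$ is an integer. Thus \eqref{eq:form} holds in some half-plane, and we fix $A>1$ with $M=\sum_{n\geq1}|c_n|n^{-A}<\infty$.

\subsection{} Fix $N\geq3$ and call an integer \emph{smooth} if it has no prime factor above $N$. Let $P_N$ be the operator that keeps only the terms of a Dirichlet series with smooth index. For $g=\sum b_nn^{-s}\in\mathscr{D}_\beta$ and $\sigma>0$,
\[\Big(\sum_{n\text{ smooth}}|b_n|n^{-\sigma}\Big)^2\leq\|g\|_{\mathscr{D}_\beta}^2\prod_{p\leq N}\sum_{k=0}^\infty(k+1)^\beta p^{-2k\sigma}<\infty.\]
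So $P_Ng$ is analytic in $\mathbb{C}_0$, and $g\mapsto P_Ng(s)$ is bounded on $\mathscr{D}_\beta$ for each $s\in\mathbb{C}_0$.

Put $\varphi_N=P_N\varphi$ and $\Phi_N=c_0s+\varphi_N$. A product of integers is smooth exactly when all its factors are, so $P_N$ respects products of absolutely convergent Dirichlet series, and hence exponentials. In $\mathbb{C}_A$ we therefore have
\begin{equation} \label{eq:section}
	P_Ng_n=n^{-\Phi_N}\qquad\text{whenever $n^{c_0}$ is smooth}.
\end{equation}
This applies to $n=2$ and $n=3$. By Lemma~\ref{lem:twothree}, $\Phi_N$ continues analytically to $\mathbb{C}_0$, and \eqref{eq:section} remains true there.

Let $w\in\mathbb{C}_0$. The functional $f\mapsto P_N(\mathscr{C}_\Phi f)(w)$ is bounded on $\mathscr{D}_\alpha$, so its values on the orthonormal basis $[d(n)]^{\alpha/2}n^{-s}$ are square summable. By \eqref{eq:section} and $[d(n)]^\alpha\geq1$,
\[\sum_{n\,:\,n^{c_0}\text{ smooth}}n^{-2\mre\Phi_N(w)}<\infty.\]
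The sum includes all powers of $2$, so $\mre\Phi_N(w)>0$. If $c_0=0$ it includes all $n$, so $\mre\Phi_N(w)>1/2$.

Since $|\varphi_N|\leq M$ for $\sigma\geq A$, Lemma~\ref{lem:pick} gives
\[\mre\varphi_N\geq0\qquad\text{and}\qquad|\varphi_N|\leq M\max(1,A/\sigma)\]
in $\mathbb{C}_0$, for every $N$. As $N\to\infty$ we have $\varphi_N\to\varphi$ in $\mathbb{C}_A$. By Vitali's theorem, $\varphi_N$ converges in $\mathbb{C}_0$ to an analytic continuation of $\varphi$ obeying the same two bounds. The first bound is (b). The second, with Bohr's theorem, gives uniform convergence in every $\mathbb{C}_\varepsilon$. If $c_0=0$, then $\mre\varphi\geq1/2$ in $\mathbb{C}_0$. The inequality is strict in $\mathbb{C}_{1/2}$ by hypothesis, so the minimum principle gives (a). This proves (i). \qed

\subsection{} It remains to choose the functions $u_k$ in Lemma~\ref{lem:sub}. Let $\Phi\in\mathscr{G}$ and let $f(s)=\sum_{n\geq1}a_nn^{-s}$ belong to $\mathscr{D}_\alpha$.

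\begin{proof}[Proof of sufficiency when $c_0=0$]
	We first check that $c_1\in\mathbb{C}_{1/2}$. This is clear if $\varphi$ is constant. Otherwise, let $m\geq2$ be minimal with $c_m\neq0$, and choose $t$ with $c_mm^{-it}<0$. For large $\sigma$ we then have $\mre c_1>\mre\varphi(\sigma+it)>1/2$.

	Take $c=c_1$ in the definition of $\tau$ and set
	\[\omega=\tau\circ\varphi=\frac{\varphi-c_1}{(2\mre c_1-1)+(\varphi-c_1)}.\]
	By (a), $\omega$ is analytic with $|\omega|<1$ in $\mathbb{C}_0$. A geometric series expansion shows that, for large $\sigma$, it is an absolutely convergent Dirichlet series without constant term. Hence $\omega^{k-1}$ contains only terms $n^{-s}$ where $n$ is a product of $k-1$ integers greater than $1$. Such an $n$ has at least $k$ divisors, namely the partial products. So Lemma~\ref{lem:sub} applies with
	\[u_k=\omega^{k-1},\qquad v_k=\omega,\qquad\delta_k=k.\]
	In the notation of Lemma~\ref{lem:embed}, we have $f\circ\Phi=\sum_{k\geq1}A_k\omega^{k-1}$ in $\mathbb{C}_{1/2}$. With $\beta=2^\alpha-1$, the two lemmas show that $f\circ\Phi\in\mathscr{D}_\beta$ and
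	\[\|f\circ\Phi\|_{\mathscr{D}_\beta}^2\leq\sum_{k=1}^\infty\frac{|A_k|^2}{k^\beta}\ll\|f\|_{\mathscr{D}_\alpha}^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of sufficiency and contractivity when $c_0\geq1$]
	Take
	\[u_n=n^{-\Phi},\qquad v_n=(1+1/n)^{-\Phi},\qquad\delta_n=d(n).\]
	Condition (1) of Lemma~\ref{lem:sub} holds because $\mre\Phi(s)\geq\sigma$, by (b). The Dirichlet series $u_n=n^{-c_0s}\exp(-\varphi\log n)$ contains only terms $m^{-s}$ with $n\mid m$, and these have $d(m)\geq d(n)$, which is condition (2). Since $f\circ\Phi=\sum_{n\geq1}a_nu_n$ in $\mathbb{C}_{1/2}$, the lemma with $\beta=\alpha$ shows that $f\circ\Phi\in\mathscr{D}_\alpha$ and
	\[\|f\circ\Phi\|_{\mathscr{D}_\alpha}^2\leq\sum_{n=1}^\infty\frac{|a_n|^2}{[d(n)]^\alpha}=\|f\|_{\mathscr{D}_\alpha}^2.\qedhere\]
\end{proof}

\begin{rem}
	Lemma~\ref{lem:sub} uses nothing about $d(n)$ except that $d(n)\geq1$. When $c_0=0$ we may therefore replace it by $1+\Omega(n)$, where $\Omega(n)$ counts prime factors with multiplicity. This recovers the smaller target space pointed out in \cite[Sec.~3]{BB}.
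\end{rem}

% REFERENCES
\end{document}
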